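\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{rmk}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\mbox{}\hfill\rule{6pt}{6pt}\medskip\par}

\title{On the lifetime of quasi-stationary states for $N$ classical particles in a thermal environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of $N$ particles in mean field interaction is expected to remain collisionless up to times of order $N$. Known estimates reach $\log N$ in general, and small powers of $N$ near stable states.

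We consider particles coupled through the vibrating environment of Bruneau and De Bi\`evre, at positive temperature. For any initial distribution, in any dimension and at any coupling strength, we prove that chaos propagates, conditionally on the field, for all times $t=o(N)$. The relative entropy per particle is at most $Ct/N$. The empirical measure therefore stays close to an exact rearrangement of the initial density.

We deduce that stable self-bound clusters survive for all times $o(N)$, and that the energy of a tagged particle moves at most diffusively, at a rate of order $1/N$.
\end{abstract}

{\small\noindent{\bf Keywords.} Open systems. Mean field limit. Propagation of chaos. Quasi-stationary states.

\noindent{\bf Math.~Subject Classification.} 82C22, 82C40, 35Q83, 60K35}

\section{Introduction}

Galaxies and plasmas come to apparent rest long before they reach thermal equilibrium. The usual explanation involves two time scales. On times of order $1$, the $N$ particles follow a Vlasov equation, which can only rearrange the phase space density and leads to a quasi-stationary state \cite{LB}. The effects of finite $N$ should need a time at least of order $N$ to destroy this state \cite{Ch,CDR}. We establish this separation of scales for particles that interact through a thermal environment.

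We use the model of L.~Bruneau \& S.~De Bi\`evre \cite{BdB}. A membrane, with transverse variable $z\in\R^3$, is attached to each point $x\in\R^d$. In the mean field scaling, the positions $q_1,\dots,q_N$ and the field $\psi$ obey
\begin{subequations}\label{model}
\begin{align}
&\ddot q_j=-\nabla V(q_j)-\nabla\Phi^N(t,q_j),\qquad
\Phi^N(t,x)=\iint\sigma_1(x-y)\sigma_2(z)\psi(t,y,z)\ud y\ud z,\label{part}\\
&\frac1{c^2}\partial^2_{tt}\psi-\Delta_z\psi=-\sigma_2(z)\,\frac1N\sum_{j=1}^N\sigma_1(x-q_j(t)).\label{wave}
\end{align}
\end{subequations}
Here $\sigma_1,\sigma_2$ are form functions, $c>0$ is the wave speed, and $V$ is an external potential, possibly zero.

The initial states $X_j=(q_j,\dot q_j)(0)$ are independent, with common law $f_0$. The initial field is the static field created by $f_0$, plus $\eps$ times an independent sample of the Gibbs measure of the free wave equation, where
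\[
\eps=\sqrt{\theta/N},\qquad\theta>0\ \text{ fixed}.
\]
In terms of $\sqrt N\psi$, these are particles of unit mass, with form function $\sigma_1/\sqrt N$, in an environment at temperature $\theta$. The friction that a particle exerts on itself is of order $1/N$. The thermal force is of order $N^{-1/2}$ and is common to all the particles. Both disappear as $N\to\infty$.

The many particle system was recently studied at zero temperature by Goudon, Marcos, Oudeville and Rota Nodari \cite{GMOR}. They show that the equilibria are clusters of coincident particles, and that the relative motion in a symmetric pair decays much more slowly than the velocity of a single particle. They leave the case of positive temperature open. As $N\to\infty$ on bounded time intervals, the zero temperature system converges to a Vlasov--wave equation \cite{GV}, studied in \cite{dBGV1,dBGV2,GVi}. This equation preserves phase space volume, so it forbids the collapse of a bounded density to a point cluster. We ask for how long the particles respect such constraints.

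For Newton's equations, Dobrushin's estimate \cite{Do} is useful up to times of order $\log N$. Near an unstable equilibrium, the approximation by a deterministic Vlasov solution does break down on that scale \cite{HN}. Near certain stable states, Caglioti and Rousset \cite{CR} reach a small power of $N$, and the first collisional correction has been identified on times $N^r$ with $r$ small \cite{DSR}. Estimates that are uniform in time are known when each particle carries its own noise, see \cite{LLF}, but the limit equation is then dissipative. With a common noise only, conditional propagation of chaos is known on bounded intervals \cite{CF}. We know of no earlier result that covers all times $o(N)$ for a collisionless limit and data other than Gibbs states.

Our main estimate (Theorem~\ref{th_chaos}) bounds the mutual information between the particles and the history of the potential:
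\[
I\big(X_1,\dots,X_k\,;\,\Phi^N|_{[0,T]}\big)\le C_0\,\frac{kT}{N},\qquad 1\le k\le N,\quad T\ge0.
\]
No stability or smallness is assumed. Thus, for $T=o(N)$, the particles behave as independent tracers in their own field. The reason is that they communicate only through the environment, where the signal emitted by any one of them is hidden by the thermal fluctuations.

The proof uses the Girsanov computation of the information in a Gaussian channel with feedback \cite{KZZ}, and a standard inequality for channels with independent senders \cite{CT}. Removing one particle is the idea of the cavity method. Girsanov's theorem is a familiar tool for propagation of chaos with individual noises, see \cite{La}.

The result has three limitations. The temperature must be positive. The form function $\sigma_2$ must have a mild singularity at the origin, so that high frequencies are hidden too, whereas it is smooth in \cite{GMOR}; a lower bound on $\widehat\sigma_2$ is also assumed in \cite{JP}. Finally, we prove that relaxation does not occur before times of order $N$, not that it occurs then.

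Section~\ref{prelim} eliminates the wave equation and factorizes the memory kernel. In Section~\ref{chaos} we prove the main estimate, and show that the empirical measure obeys the Casimir constraints of the Vlasov equation (Proposition~\ref{prop_rearr}). Section~\ref{energy} controls the energy supplied by the environment (Proposition~\ref{prop_energy}) and shows that the density becomes quasi-stationary (Corollary~\ref{coro_qss}). In Section~\ref{stab} we prove that stable steady states persist for all times $o(N)$ (Theorem~\ref{th_stab}), and that this applies to every sufficiently tight cluster (Proposition~\ref{prop_tight}). Appendix~\ref{App} treats Newton's equations with a weak common noise.

\section{Preliminaries and elimination of the field}\label{prelim}

We make the following assumptions.
\begin{itemize}
\item[h1)] $\sigma_1\in C_c^\infty(\R^d)$ is non negative, radial, non increasing, and not identically zero.
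\item[h2)] $\sigma_2(z)=\chi(|z|)/|z|$, where $\chi\in C^\infty([0,\infty))$ is supported in $[0,R_2]$ and $\chi(0)>0$. The Fourier transform $\widehat\sigma_2$ does not vanish.
\item[h3)] $V\in C^2(\R^d)$ is non negative and has bounded second derivatives.
\end{itemize}
Note that $\sigma_2\in L^2(\R^3)$. Every non increasing $\chi$ with $\chi(0)>0$ gives a non vanishing transform, because
\[
\widehat\sigma_2(\xi)=\frac{4\pi}{|\xi|^2}\int_0^\infty(-\chi'(r))\big(1-\cos(r|\xi|)\big)\ud r .
\]

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^d)$, and $\Sigma=\sigma_1*\sigma_1$. With $v_j=\dot q_j$, let $\mu^N_t=\frac1N\sum_j\delta_{(q_j,v_j)(t)}$ be the empirical measure. For a probability measure $f$ on $\R^{2d}$, we set
\[
m[f](x)=\int\sigma_1(x-q)f(\mathrm dq\,\mathrm dv),\qquad m_t=m[\mu^N_t],\qquad\bar m=m[f_0].
\]
Thus $\|m[f]\|\le\|\sigma_1\|$. Constants denoted by $C$ never depend on $N$ or on time.

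Let
\[
K(t)=\int_{\R^3}\cos(c|\xi|t)\frac{|\widehat\sigma_2(\xi)|^2}{|\xi|^2}\frac{\mathrm d\xi}{(2\pi)^3},\qquad
\kappa=K(0),\qquad\mathsf p=-K'\,\mathbf 1_{t>0}.
\]
The function $\mathsf p$ is the memory kernel of \cite{GMOR}. The static part of the initial field is $-\bar m(x)(-\Delta)^{-1}\sigma_2(z)$. Under the Gibbs measure, $(-\Delta_z)^{1/2}\psi$ and $\partial_t\psi/c$ are independent white noises on $\R^d\times\R^3$. Solving \eqref{wave} by Fourier transform in $z$ gives
\begin{equation}\label{Phi}
\Phi^N(t)=\Phi_I(t)+\eps\eta(t)-\int_0^t\mathsf p(t-s)\,\sigma_1*m_s\ud s,\qquad\Phi_I(t)=-K(t)\,\sigma_1*\bar m .
\end{equation}
Here $\eta$ is a centered Gaussian field, independent of the $X_j$'s, with
\[
\E[\eta(t,x)\eta(s,y)]=K(t-s)\Sigma(x-y).
\]
From now on the dynamics is defined by \eqref{part} and \eqref{Phi}. The corresponding Vlasov--wave equation is
\begin{equation}\label{VW}
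\partial_tf+v\cdot\nabla_qf-\nabla(V+\Phi[f])\cdot\nabla_vf=0,\qquad
\Phi[f](t)=\Phi_I(t)-\int_0^t\mathsf p(t-s)\,\sigma_1*m[f_s]\ud s .
\end{equation}

The next statement says that the memory kernel factors, in a causal way, through a square root of the covariance of the noise.

\begin{lemma}\label{lem_fact}
Let $\ell=2R_2/c$.
\begin{itemize}
\item[i)] We have $K=g*g$, where $g$ is even, Lipschitz and supported in $[-\ell/2,\ell/2]$, and $g''$ is a finite measure. Moreover $C^{-1}\le(1+\omega^2)\widehat g(\omega)\le C$.
\item[ii)] There exist a real function $a\in L^2(\R)$ and a finite real measure $b$, both supported in $[0,\infty)$, such that $|\widehat a|=\widehat g$ and $\mathsf p=a*b$.
\end{itemize}
\end{lemma}

\pf Set $g(t)=\sqrt{\pi c}\int_{c|t|}^\infty\chi(r)\ud r$. Up to scaling, $g$ is the integral of $\sigma_2$ over planes, so that $\widehat g(\omega)=(4\pi c)^{-1/2}\widehat\sigma_2(\xi)$ for $|\xi|=|\omega|/c$. Polar coordinates then give $K=g*g$.

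The measure $g-g''$ is the sum of $2c\sqrt{\pi c}\,\chi(0)\,\delta_0$ and an integrable function. Its Fourier transform $(1+\omega^2)\widehat g$ therefore has a positive limit at infinity. It is real, continuous and never zero, which proves i).

By the Wiener--L\'evy theorem, $(1+\omega^2)\widehat g=\exp(\lambda_0+\widehat\lambda)$ with $\lambda_0\in\R$ and $\lambda\in L^1(\R)$ real and even. Let $a_0=e^{\lambda_0}\exp_*(2\lambda\mathbf 1_{t>0})$, where the exponential is taken in the convolution algebra of finite measures on $[0,\infty)$. Then $a_0$ is invertible in this algebra, and $|\widehat a_0|=(1+\omega^2)\widehat g$. We set
\[
a=(te^{-t}\mathbf 1_{t>0})*a_0,\qquad b=a_0^{-1}*(1+\partial_t)^2\mathsf p .
\]
Then $|\widehat a|=\widehat g$ and $a*b=\mathsf p$. Since $K'(0)=0$ and $K'''=g'*g''$ is bounded with compact support, $(1+\partial_t)^2\mathsf p$ is a finite measure on $[0,\infty)$. Hence so is $b$.\QED

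Let $(B_r)_{r\in\R}$ be a cylindrical Wiener process on $L^2(\R^d)$, and set $\gamma=g(\cdot-\ell/2)$, which is supported in $[0,\ell]$. For either choice $\alpha=a$ or $\alpha=\gamma$, the field
\begin{equation}\label{repr}
\mathscr A_\alpha[B](t,x)=\int_{-\infty}^t\alpha(t-r)\,\langle\sigma_1(x-\cdot),\mathrm dB_r\rangle
\end{equation}
has the law of $\eta$. Since $\gamma'$ has bounded variation, Kolmogorov's criterion shows that $\eta$, $\partial_t\eta$ and all their space derivatives are continuous. Their suprema over a unit cube of space-time have Gaussian tails. In particular, $\nabla\eta$ almost surely grows at most linearly in $x$, locally uniformly in $t$.

It follows by Picard iteration that \eqref{part}, \eqref{Phi} has a unique global solution, which is a measurable function of $\eta$ and the $X_j$'s. Likewise, the equation
\begin{equation}\label{char}
\dot q=v,\qquad\dot v=-\nabla V(q)-\nabla\Phi^N(t,q)
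\end{equation}
defines a random volume preserving flow $\phi_t$ on $\R^{2d}$, and $(q_j,v_j)(t)=\phi_t(X_j)$. We compare $\mu^N_t$ with
\[
f_t=\phi_t\#f_0 .
\]
If $f_0$ is a density, then $f_t=f_0\circ\phi_t^{-1}$ is an exact rearrangement of it. Both $\phi_t$ and $f_t$, for $t\le T$, are measurable with respect to
\[
\mathscr F_T=\sigma\big(\Phi^N(t,\cdot),\ 0\le t\le T\big).
\]

We denote the relative entropy by $H(P|Q)$. The mutual information of two random variables is
\[
I(A;A')=H(P_{A,A'}|P_A\otimes P_{A'})=\E\,H(P_{A|A'}|P_A).
\]
We use the chain rule, the data processing inequality, Pinsker's inequality, and two further standard facts:
\begin{align}
&I(A;A')\le H(P_{A,A'}|P_A\otimes Q)\quad\text{for every probability measure }Q,\label{Imin}\\
&\E_P\,\Xi_+\le H(P|Q)+\log(1+\E_Qe^{\Xi})\quad\text{for every random variable }\Xi.\label{DV}
\end{align}
The second one is the entropy inequality applied to $\Xi_+=\max(\Xi,0)$.

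\section{Propagation of chaos up to times $o(N)$}\label{chaos}

\subsection{The information estimate}

\begin{theo}\label{th_chaos}
Assume h1)--h3). Let $|b|$ be the total variation of $b$, and $C_0=|b|^2\|\sigma_1\|^2/(2\theta)$. For every probability measure $f_0$, every $T\ge0$ and every $1\le k\le N$,
\begin{equation}\label{main}
\E\,H\Big(\mathrm{Law}(X_1,\dots,X_k\,|\,\mathscr F_T)\,\Big|\,f_0^{\otimes k}\Big)\le C_0\,\frac{kT}N .
\end{equation}
Consequently, given $\mathscr F_T$, the law of $k$ trajectories on $[0,T]$ is close to the law of $k$ independent solutions of \eqref{char} with initial law $f_0$. The expected total variation distance is at most $\sqrt{C_0kT/(2N)}$.
\end{theo}

\pf We build the system by a change of measure, starting from particles that emit nothing.

Under a reference probability $\mathbb Q$, let $X_1,\dots,X_N$ be independent with law $f_0$, and let $(Y_r)_{r\le T}$ be an independent cylindrical Wiener process. Set
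\[
\Phi=\Phi_I+\eps\mathscr A_a[Y].
\]
Let $Q_t(X)$ be the position at time $t$ of the solution of \eqref{char}, with $\Phi$ in place of $\Phi^N$, issued from $X$. It depends only on $X$ and on $Y$ up to time $t$. Define the $L^2(\R^d)$-valued processes
\[
u^j_t=-\frac1{\sqrt{\theta N}}\int_{[0,t]}\sigma_1\big(\cdot-Q_{t-s}(X_j)\big)\,b(\mathrm ds),\qquad h_t=\sum_{j=1}^Nu^j_t .
\]
They are adapted to the filtration generated by the $X_j$'s and $Y$, and
\begin{equation}\label{ubound}
\|u^j_t\|^2\le\frac{|b|^2\|\sigma_1\|^2}{\theta N}=\frac{2C_0}N .
\end{equation}
Note that $u^j$ is a function of $(X_j,Y)$ alone. Since $h$ is bounded, we can define a probability $\PP$ by
\[
\frac{\mathrm d\PP}{\mathrm d\mathbb Q}=\exp\Big(\int_0^T\langle h_t,\mathrm dY_t\rangle-\frac12\int_0^T\|h_t\|^2\ud t\Big).
\]
By Girsanov's theorem \cite[Chapter 10]{DPZ}, under $\PP$ the $X_j$'s still have law $f_0^{\otimes N}$, and
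\[
B_t=Y_t-\int_0^{\max(t,0)}h_s\ud s
\]
is a cylindrical Wiener process independent of them. Using $a*b=\mathsf p$ and $\eps/\sqrt{\theta N}=1/N$, we find
\[
\Phi(t)=\Phi_I(t)+\eps\mathscr A_a[B](t)-\frac1N\sum_{j=1}^N\int_0^t\mathsf p(t-s)\,\Sigma\big(\cdot-Q_s(X_j)\big)\ud s .
\]
This is \eqref{Phi}. By uniqueness, the law of $(X_1,\dots,X_N,\Phi)$ under $\PP$ is that of the interacting system.

We now switch off the emission of a single particle. Let $\PP^j$ be defined like $\PP$, with $h-u^j$ in place of $h$. Its density with respect to $\mathbb Q$ does not involve $X_j$. Hence, under $\PP^j$, the variable $X_j$ has law $f_0$ and is independent of $\big(Y,(X_i)_{i\ne j}\big)$. Moreover
\[
\log\frac{\mathrm d\PP}{\mathrm d\PP^j}=\int_0^T\langle u^j_t,\mathrm dB_t\rangle+\frac12\int_0^T\|u_t^j\|^2\ud t .
\]
By \eqref{Imin} and \eqref{ubound}, the mutual information under $\PP$ satisfies
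\[
I\big(X_j;(Y,(X_i)_{i\neq j})\big)\le H(\PP|\PP^j)=\frac12\,\E\int_0^T\|u^j_t\|^2\ud t\le C_0\frac TN .
\]
Since the $X_j$'s are independent under $\PP$, the chain rule gives
\[
I(X_1,\dots,X_k;Y)=\sum_{j=1}^kI\big(X_j;(Y,X_1,\dots,X_{j-1})\big)\le C_0\frac{kT}N .
\]
As $\Phi$ is a function of $Y$, \eqref{main} follows. The last assertion is Pinsker's inequality, because the trajectories are the images of the $X_j$'s under an $\mathscr F_T$-measurable map.\QED

\begin{rmk}
The proof never compares two nearby trajectories. This is why no exponential factor appears, even when \eqref{VW} is unstable. In that case $f_t$ may well be random at the macroscopic level, and the conditioning cannot be removed.
\end{rmk}

\subsection{The empirical measure and the Casimir constraints}

With $k=N$, estimate \eqref{main} bounds the total entropy by $C_0T$. This yields a law of large numbers in which the test function may depend on the whole history of the field.

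\begin{lemma}\label{lem_lln}
Let $\Theta$ be an $\mathscr F_T$-measurable random map from $\R^{2d}$ to a separable Hilbert space, with norm bounded by $1$. Then
\[
\E\,\Big|\frac1N\sum_{j=1}^N\Theta(X_j)-\int\Theta\ud f_0\Big|^2\le C\,\frac{1+T}N .
\]
\end{lemma}

\pf Let $S$ be the difference on the left. If $\Theta$ is fixed and the $X_j$'s are independent, then $\E|S|\le N^{-1/2}$. The bounded differences inequality gives $\PP(|S|>N^{-1/2}+r)\le e^{-Nr^2/2}$. Hence $\E e^{c_1N|S|^2}\le2$ for a universal $c_1>0$. Apply \eqref{DV} to $\Xi=c_1N|S|^2$, where $P$ is the joint law of $(X_1,\dots,X_N)$ and $\Phi^N|_{[0,T]}$, and $Q$ is the product of the two marginals.\QED

\begin{proposition}\label{prop_rearr}
For every $t\ge0$, $x\in\R^d$ and $\varphi\in L^2(\R^{2d})$,
\begin{align}
\E\,\|\varphi*\mu^N_t-\varphi*f_t\|^2_{L^2(\R^{2d})}&\le C\,\|\varphi\|^2_{L^2}\,\frac{1+t}N,\label{rearr}\\
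\E\,|\nabla\Phi^N(t,x)-\nabla\Phi[f](t,x)|^2&\le C\,\frac{1+t}N.\label{resid}
\end{align}
\end{proposition}

\pf For \eqref{rearr}, take $\Theta(X)=\varphi(\cdot-\phi_t(X))/\|\varphi\|_{L^2}$ in Lemma~\ref{lem_lln}. The same lemma gives $\E\|m_s-m[f_s]\|^2\le C(1+t)/N$ for $s\le t$. Then \eqref{resid} follows by comparing \eqref{Phi} with \eqref{VW}.\QED

By \eqref{resid}, $f_t$ solves the Vlasov--wave equation up to an error in the force, which is small for all $t=o(N)$. By \eqref{rearr}, the empirical measure follows $f_t$.

Suppose that $f_0$ and $\varphi$ are probability densities. Jensen's inequality gives
\[
\int\mathcal C(\varphi*f_t)\le\int\mathcal C(f_t)=\int\mathcal C(f_0)
\]
for every convex $\mathcal C\ge0$ with $\mathcal C(0)=0$. Thus all the Casimir constraints hold for the coarse grained empirical measure, up to the error \eqref{rearr}. For instance, if $f_0$ is bounded,
\[
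\E\,\big\|\big(\varphi*\mu^N_t-\|f_0\|_{L^\infty}\big)_+\big\|^2_{L^2}\le C\|\varphi\|_{L^2}^2\frac{1+t}N .
\]
This is the exclusion principle of Lynden-Bell \cite{LB}. In particular, however cold the environment is, no positive fraction of the particles can form a point cluster in a time $o(N)$.

\section{Energy balance and quasi-stationarity}\label{energy}

In this section $f_0$ has compact support and $N\ge2$. We introduce
\[
\mathscr E(f)=\int\Big(\frac{|v|^2}2+V(q)\Big)f(\mathrm dq\,\mathrm dv)-\frac\kappa2\|m[f]\|^2,\qquad
\mathscr E_t=\mathscr E(\mu^N_t),\qquad
\tau=\frac{T+\log N}N .
\]
The radiation emitted up to time $t$ is described by
\[
D_t(r)=\int_0^t\gamma(s-r)\,\dot m_s\ud s,\qquad |D_t|^2=\int_\R\|D_t(r)\|^2\ud r .
\]

\begin{proposition}\label{prop_energy}
Let $0\le T\le N$ and
\[
\mathscr R=\sup_{0\le t\le T}(\mathscr E_t-\mathscr E_0)_++\Big(\mathscr E_T-\mathscr E_0+\frac18|D_T|^2\Big)_+ .
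\]
There is an event $\Omega$ such that $\PP(\Omega^c)\le C/N$ and $\E[\mathbf 1_\Omega\mathscr R]\le C\tau$.
\end{proposition}

\pf We may assume that $N$ is large, since otherwise we take $\Omega=\emptyset$. The statement concerns only $\eta$ and the $X_j$'s, so we may take $\eta=\mathscr A_\gamma[B]$. Let $\mathscr G_r$ be generated by the $X_j$'s and the increments of $B$ up to time $r$.

\emph{Step 1: the energy identity.} Integrating by parts in \eqref{Phi} gives
\[
\Phi^N(t)=\eps\eta(t)+\sigma_1*\Big(-\kappa m_t+K(t)(m_0-\bar m)+\int_0^tK(t-s)\dot m_s\ud s\Big).
\]
The derivative of $\frac1N\sum_j(|v_j|^2/2+V(q_j))$ is $-\frac1N\sum_jv_j\cdot\nabla\Phi^N(t,q_j)$. Since $K(t-s)=\int\gamma(t-r)\gamma(s-r)\ud r$, we obtain
\[
\mathscr E_t-\mathscr E_0=-\frac12|D_t|^2-\int\gamma(-r)\langle D_t(r),m_0-\bar m\rangle\ud r-\eps W_t,
\]
where
\[
W_t=\int_0^t\frac1N\sum_jv_j\cdot\nabla\eta(s,q_j)\ud s .
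\]
As $\int\gamma^2=\kappa$, this implies
\begin{equation}\label{bal}
\mathscr E_t-\mathscr E_0\le-\frac14|D_t|^2+\kappa\|m_0-\bar m\|^2-\eps W_t,\qquad\text{with }\ \E\|m_0-\bar m\|^2\le\frac CN .
\end{equation}
The work $W_t$ is not a martingale, because the particles depend on the recent noise. We replace them by predictions that do not.

\emph{Step 2: predictions.} Let $\Omega$ be the event that
\[
|\nabla\eta|+|\nabla\partial_t\eta|\le C_1\sqrt{\log N}\quad\text{on }[0,N+\ell]\times B(0,N^3).
\]
For $C_1$ large, a union bound over unit cubes gives $\PP(\Omega^c)\le C/N$. On $\Omega$, the force $\nabla\Phi^N$ is bounded on this set. Hence $|v_j|\le CN$, $|q_j|\le CN^2$ and $|\dot{\mathscr E}_t|\le CN$ for $t\le N+\ell$.

Let $J_k=[k\ell,(k+1)\ell)$ and $s_k=\max(0,(k-1)\ell)$, for $0\le k\le T/\ell$. Consider the motion that coincides with the true one up to time $s_k$, and then evolves with $\eta$ replaced by $0$. For $s\in J_k$, denote its positions by $\hat q_j(s)$, and let $\hat m_s$ be the associated function $m$. On $J_k$, these quantities are $\mathscr G_{(k-1)\ell}$-measurable. They are therefore independent of $\eta(s,\cdot)$ and $\partial_t\eta(s,\cdot)$, for each $s$ in the closure of $J_k$.

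Set
\[
M_j(s)=\sup_{|x-\hat q_j(s)|\le1}\big(|\nabla\eta|+|\nabla\partial_t\eta|\big)(s,x),\qquad M(s)^2=\frac1N\sum_jM_j(s)^2 .
\]
By independence and stationarity, $\E M(s)^2\le C$. The same bound holds for the left limit at the end of each $J_k$.

Apart from the noise, the forces are Lipschitz functions of the position and of the history of $m$. Gr\"onwall's lemma on $[s_k,(k+1)\ell]$ gives
\[
\sup_{J_k}|q_j-\hat q_j|\le C\eps\Big(A_j+\frac1N\sum_iA_i\Big),\qquad A_j=\int_{s_k}^{(k+1)\ell}|\nabla\eta(s,q_j(s))|\ud s .
\]
On $\Omega$, the right hand side is at most $C\eps\sqrt{\log N}\le1$. Hence $|\nabla\eta(s,q_j(s))|\le M_j(s)$ on $\Omega$. Inserting this in $A_j$, we see that $\varrho_k^2=\sup_{J_k}\frac1N\sum_j|q_j-\hat q_j|^2$ satisfies
\begin{equation}\label{rho}
\E[\mathbf 1_\Omega\varrho_k^2]\le C\eps^2,\qquad\mathbf 1_\Omega\varrho_k\le C\eps\sqrt{\log N}.
\end{equation}

\emph{Step 3: the errors.} Define $\hat D_t$ and $\hat W_t$ like $D_t$ and $W_t$, using the predicted motion on each $J_k$. We have $\|m_s-\hat m_s\|\le C\varrho_k$ on $J_k$. An integration by parts on each interval gives
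\[
\sup_{t\le T}|D_t-\hat D_t|^2\le C\sum_k\varrho_k^2 .
\]
For $W_t-\hat W_t$, we write $v_j\cdot\nabla\eta(s,q_j)=\frac{\mathrm d}{\mathrm ds}[\eta(s,q_j)]-\partial_t\eta(s,q_j)$, and likewise for $\hat q_j$. On $\Omega$ we get
\[
\sup_{t\le T}|W_t-\hat W_t|\le\sum_k\varrho_k\Big(M(k\ell)+M\big((k+1)\ell^-\big)+\int_{J_k}M\ud s\Big)+C\eps\log N .
\]
The last term bounds the boundary term at time $t$. By \eqref{rho} and the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
\E\Big[\mathbf 1_\Omega\sup_{t\le T}\big(|D_t-\hat D_t|^2+\eps|W_t-\hat W_t|\big)\Big]\le C\eps^2(T+\log N)\le C\tau .
\end{equation}

\emph{Step 4: the martingale.} If $s\in J_k$ and $\gamma(s-r)\ne0$, then $r\ge(k-1)\ell$. So, for fixed $t$, the process $r\mapsto\hat D_t(r)$ is adapted to $(\mathscr G_r)$. The stochastic Fubini theorem gives $\hat W_t=\int\langle\hat D_t(r),\mathrm dB_r\rangle$. Set
\[
L_t=-\eps\hat W_t-\frac1{16}|\hat D_t|^2 .
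\]
Then $\exp(L_t/(8\eps^2))$ is a stochastic exponential, so its expectation is at most $1$. On the grid $t_i=iT/N^3$, $0\le i\le N^3$, it follows that
\[
\E\max_i(L_{t_i})_+\le8\eps^2\log(N^3+2)\le C\tau .
\]
Finally, \eqref{bal} and the inequality $|\hat D_t|^2\le2|D_t|^2+2|D_t-\hat D_t|^2$ give
\[
\mathscr E_t-\mathscr E_0+\frac18|D_t|^2\le L_t+\kappa\|m_0-\bar m\|^2+\frac18|D_t-\hat D_t|^2+\eps|W_t-\hat W_t| .
\]
With \eqref{err}, this proves the claim at the grid points, which include $T$. Between two grid points, $\mathscr E_t$ varies by at most $C/N$ on $\Omega$.\QED

Thus the environment cannot heat the system in a time $o(N)$, whatever its temperature. The bound on the radiation also forces the smoothed density to become almost constant in time.

\begin{coro}\label{coro_qss}
For $2\le T\le N$ and $0\le s\le1$,
\[
\frac1T\int_0^{T-1}\E\|m_{t+s}-m_t\|^2\ud t\le\frac C{\sqrt T}.
\]
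\end{coro}

\pf The potential part of $\mathscr E$ is bounded below and $\mathscr E_0\le C$. Hence $\|\dot m_t\|^2+|D_T|^2\le C(1+\mathscr R)$ for $t\le T$. Let $n=\mathbf 1_{[0,T]}\dot m$. By Plancherel's theorem in time and Lemma~\ref{lem_fact}-i),
\[
\int_0^{T-1}\|m_{t+s}-m_t\|^2\ud t\le C\int\frac{\|\widehat n(\omega)\|^2}{1+\omega^2}\ud\omega
\le C\,|D_T|\Big(\int_0^T\|\dot m_t\|^2\ud t\Big)^{1/2}\le C(1+\mathscr R)\sqrt T .
\]
We take the expectation on $\Omega$. On $\Omega^c$, we bound the left hand side by $CT$.\QED

\section{Equilibrium clusters and their lifetime}\label{stab}

\subsection{Persistence of stable states}

We consider probability densities of the form
\[
f_*=F(e_*),\qquad e_*(q,v)=\frac{|v|^2}2+V(q)+\Phi_*(q),\qquad\Phi_*=-\kappa\,\sigma_1*m_*,\qquad m_*=m[f_*].
\]
They are steady states of \eqref{VW}. We make two assumptions.
\begin{itemize}
\item[s1)] $F\in C^1(\R)$ is non negative, and $F'\le-2\beta F$ for some $\beta>0$. There are $e_0<e_1$ such that $F=0$ on $[e_0,\infty)$ and the set $\{e_*\le e_1\}$ is bounded.
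\item[s2)] There is $\delta\in(0,1)$ such that, for all $w\in L^2(\R^d)$,
\[
\kappa\min_{u_0\in\R}\iint|F'(e_*)|\,\big(\sigma_1*w(q)-u_0\big)^2\ud q\ud v\le(1-\delta)\|w\|^2 .
\]
If $V=0$, this is required only for $w$ orthogonal to $\partial_1m_*,\dots,\partial_dm_*$.
\end{itemize}
Assumption s2) is a linear stability criterion of energy--Casimir type. The orthogonality conditions remove the translation modes. The dual functional $J$ used below comes from the stability theory of galaxies \cite{Wo,LMR}. We combine it with the information estimate.

\begin{theo}\label{th_stab}
Assume h1)--h3) and s1)--s2), and let $f_0=f_*$. There is $C>0$ with the following property. For all $N\ge2$ and $T\ge0$, there is an $\mathscr F_T$-measurable shift $y\in\R^d$, equal to $0$ if $V\not\equiv0$, such that
\begin{align}
\E\,\|m_T(\cdot+y)-m_*\|^2&\le C\,\frac{T+\log N}N,\label{st1}\\
\E\min\Big(1,\big|e_*(q_1(T)-y,v_1(T))-e_*(q_1(0),v_1(0))\big|^2\Big)&\le C\,\frac{T+\log N}N,\label{st2}\\
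\E\,\|f_T(\cdot+y,\cdot)-f_*\|_{L^1(\R^{2d})}&\le C\Big(\frac{T+\log N}N\Big)^{1/4}.\label{st3}
\end{align}
In particular, if $T=T_N=o(N)$, the shifted empirical measure converges weakly to $f_*$, in probability.
\end{theo}

Estimate \eqref{st2} is the upper bound in the classical picture of relaxation \cite{Ch}, where the energy of a particle performs a random walk with variance of order $t/N$. We do not estimate the displacement $y$ of a free cluster.

\medskip
\pf The left hand sides are bounded, so we may assume $T\le N$.

\emph{Step 1: an inequality for volume preserving maps.} Let $G(e)=\int_e^\infty F$. For $w$ as in s2), set $U=\sigma_1*w-u_0$ with the optimal constant $u_0$. Then $\|U\|_{L^\infty}\le2\|\sigma_1\|\|w\|$. Define
\[
J=\iint\big(G(e_*-U)-G(e_*)\big)\ud q\ud v .
\]
If $\|w\|$ is small, the integrand is supported in the bounded set $\{e_*\le e_1\}$. By Taylor's formula and s2), there is $r_0\in(0,\kappa\|m_*\|)$ such that
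\begin{equation}\label{Jb}
J\le\iint Uf_*+\frac{1-\delta/2}{2\kappa}\|w\|^2\qquad\text{whenever }\|w\|\le r_0 .
\end{equation}

Let $\tilde\phi$ be any volume preserving bijection of $\R^{2d}$, and set
\[
\Delta=e_*\circ\tilde\phi-e_*,\qquad\Lambda=\Delta-U\circ\tilde\phi .
\]
By s1), the function $e\mapsto e^{2\beta e}F(e)$ is non increasing. Hence, for all real $e$ and $\lambda$,
\[
G(e)-G(e+\lambda)=\int_0^\lambda F(e+s)\ud s\le F(e)\,\frac{1-e^{-2\beta\lambda}}{2\beta}.
\]
We take $e=e_*$ and $\lambda=\Lambda$, so that $e+\lambda=(e_*-U)\circ\tilde\phi$, and we integrate over $\R^{2d}$. Since $\tilde\phi$ preserves volume, the left hand side gives $-J$. Thus $\iint e^{-2\beta\Lambda}f_*\le1+2\beta J$, and
\begin{equation}\label{key}
\iint e^{-\beta\Lambda}\cosh(\beta\Lambda)\,f_*\le1+\beta J\le e^{\beta J}.
\end{equation}

\emph{Step 2: a stopping time.} Let $d(t)=\inf_y\|m[f_t](\cdot+y)-m_*\|$, where $y$ ranges over $\R^d$ if $V=0$, and $y=0$ otherwise. This function is continuous and $d(0)=0$. Let $t_*$ be the first time at which $\kappa d(t)=r_0$, or $t_*=T$ if there is no such time in $[0,T]$.

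Since $d(t_*)<\|m_*\|$, the infimum at time $t_*$ is attained. We choose a minimizer $y$ in a measurable way. Let $\tilde\phi$ be $\phi_{t_*}$ followed by the translation $q\mapsto q-y$, and set
\[
w=\kappa\big(m[\tilde\phi\#f_*]-m_*\big).
\]
Then $\|w\|=\kappa d(t_*)\le r_0$. If $V=0$, the minimality of $y$ makes $w$ orthogonal to the $\partial_im_*$. So Step~1 applies, and all the objects it involves are $\mathscr F_T$-measurable.

Consider
\[
\Xi=\sum_{j=1}^N\Big(\log\cosh(\beta\Lambda(X_j))-\beta\Lambda(X_j)\Big)-\beta NJ .
\]
If the $X_j$'s were independent of the field, \eqref{key} would give $\E e^\Xi\le1$. By \eqref{DV} and Theorem~\ref{th_chaos} with $k=N$, we therefore have
\begin{equation}\label{Xi}
\E\,\Xi_+\le C_0T+\log2 .
\end{equation}
Let $\tilde\mu=\frac1N\sum_j\delta_{\tilde\phi(X_j)}$ and $S=m[\tilde\mu]-m[\tilde\phi\#f_*]$. Lemma~\ref{lem_lln} gives $\E\|S\|^2\le C\tau$.

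\emph{Step 3: use of the energy.} For every probability measure $f$ with finite energy,
\[
\mathscr E(f)-\mathscr E(f_*)=\int e_*\ud(f-f_*)-\frac\kappa2\|m[f]-m_*\|^2 .
\]
We apply this to $\tilde\mu$ and to $\mu^N_0$. We have $\mathscr E(\tilde\mu)=\mathscr E_{t_*}\le\mathscr E_0+\mathscr R$ and $m[\tilde\mu]-m_*=w/\kappa+S$. Hence
\[
\frac1N\sum_j\Delta(X_j)\le\mathscr R+\frac1{2\kappa}\|w\|^2+\langle w,S\rangle+\frac\kappa2\|S\|^2 .
\]
On the other hand,
\[
\frac1N\sum_jU(\tilde\phi(X_j))=\iint Uf_*+\frac1\kappa\|w\|^2+\langle w,S\rangle .
\]
Subtracting and using \eqref{Jb}, we get
\[
\frac1N\sum_j\Lambda(X_j)+J\le\mathscr R+\frac\kappa2\|S\|^2-\frac\delta{4\kappa}\|w\|^2 .
\]
By the definition of $\Xi$, this implies
\begin{equation}\label{final}
\frac\delta{4\kappa}\|w\|^2+\frac1{\beta N}\sum_j\log\cosh(\beta\Lambda(X_j))\le\mathscr R+\frac\kappa2\|S\|^2+\frac{\Xi_+}{\beta N}.
\end{equation}

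\emph{Step 4: conclusion.} By Proposition~\ref{prop_energy} and \eqref{Xi}, the right hand side of \eqref{final} has expectation at most $C\tau$ on $\Omega$. Recall that $\PP(\Omega^c)\le C\tau$, that $\|w\|\le r_0$, and that $|\Lambda-\Delta|\le C\|w\|$. Since the particles are exchangeable, we obtain
\begin{equation}\label{stopped}
\E\|w\|^2+\E\min\big(1,\Delta(X_1)^2\big)\le C\tau .
\end{equation}
If $t_*<T$ then $\|w\|=r_0$. Hence $\PP(t_*<T)\le C\tau$. Together with \eqref{stopped} and the bound on $S$, this proves \eqref{st1} and \eqref{st2}.

For \eqref{st3}, we use a change of variables and the equality of the masses:
\[
\|\tilde\phi\#f_*-f_*\|_{L^1}=2\iint\big(F(e_*)-F(e_*+\Delta)\big)_+ .
\]
The integrand is bounded both by $f_*$ and by $C\min(1,|\Delta|)$, hence by their geometric mean. As $f_*$ has compact support, the integral is at most $C\big(\iint\min(1,|\Delta|)f_*\big)^{1/2}$. By Theorem~\ref{th_chaos} with $k=1$ and Pinsker's inequality,
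\[
\E\iint\min(1,|\Delta|)f_*\le\E\min(1,|\Delta(X_1)|)+C\sqrt{T/N}\le C\sqrt\tau .
\]
This gives \eqref{st3}. The last assertion follows from \eqref{st3} and Lemma~\ref{lem_lln}.\QED

\subsection{Tight clusters}

The point clusters of \cite{GMOR} are limits of steady states that satisfy our assumptions. No confining potential and no restriction on the coupling strength are needed.

\begin{proposition}\label{prop_tight}
Let $V=0$. There is $r_1>0$ such that the following holds for $0<r\le r_1$.
\begin{itemize}
\item[i)] For every $\nu>1$, there is a steady state $f_*=A(e_0-e_*)_+^\nu$, radial in $q$, which satisfies s1) and for which $\{\Phi_*\le e_0\}=\overline B(0,r)$.
\item[ii)] Every steady state that is radial in $q$, satisfies s1), and has $\{\Phi_*\le e_0\}\subset\overline B(0,r)$, also satisfies s2).
\end{itemize}
\end{proposition}

\pf We have $D^2\Sigma(0)=-d^{-1}\|\nabla\sigma_1\|^2\,\mathbb I$. We can thus choose $r_1$ and $c_2>0$ so that, for every probability density $\rho$ supported in $\overline B(0,r_1)$, the potential $\Phi_\rho=-\kappa\Sigma*\rho$ satisfies
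\begin{equation}\label{cvx}
\Phi_\rho<0,\qquad c_2\,\mathbb I\le D^2\Phi_\rho\le C\,\mathbb I\qquad\text{on }\overline B(0,r_1).
\end{equation}

i) Let $\rho$ be a radial non increasing probability density supported in $\overline B(0,r)$. A convolution of radial non increasing functions is radial non increasing, so $\Phi_\rho$ is radial non decreasing. Let $e_0<0$ be its value at $|x|=r$, and let $\mathcal T\rho$ be the probability density proportional to $(e_0-\Phi_\rho)_+^{\nu+d/2}$. By \eqref{cvx}, $e_0-\Phi_\rho$ is comparable to $r^2-|x|^2$ on $B(0,r)$. Hence $\mathcal T\rho\le C_r$, with $C_r$ independent of $\rho$.

The densities $\rho$ of this type that are bounded by $C_r$ form a convex, weakly compact subset of $L^2$. The map $\mathcal T$ sends this set continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $\rho_*$. For a suitable $A>0$, $\rho_*$ is the spatial density of $A(e_0-|v|^2/2-\Phi_{\rho_*})_+^\nu$.

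The values of $F$ below $\min e_*$ play no role, and we can make $F$ exponential there while keeping it $C^1$. Then s1) holds with any $e_1\in(e_0,0)$.

ii) Let $\rho_*$ be the spatial density of $f_*$. Since $\nabla\rho_*=\nabla\Phi_*\int F'(e_*)\ud v$, we have
\[
\iint|F'(e_*)||\nabla\Phi_*|^2\ud q\ud v=\int\rho_*\Delta\Phi_*\ud q\le C .
\]
By \eqref{cvx}, $|\nabla\Phi_*(q)|\ge c_2|q|$ on $\overline B(0,r)$. So $\iint|F'(e_*)||q|^2\le C$, with $C$ independent of $r$ and $F$.

Let $w$ be orthogonal to the $\partial_im_*$, and $U=\sigma_1*w$. Then $\int\rho_*\nabla U=0$ and $|D^2U|\le C\|w\|$. Hence $|\nabla U|\le Cr\|w\|$ on $\overline B(0,r)$, and
\[
\kappa\iint|F'(e_*)|\,(U-U(0))^2\ud q\ud v\le Cr^2\|w\|^2 .
\]
This gives s2), after reducing $r_1$ if necessary.\QED

\appendix
\section{Newton's equations with a weak common noise}\label{App}

The information estimate does not rely on friction, nor on the sign of the interaction. Let $\mathcal W=\sigma_1*\tilde\sigma$, where $\tilde\sigma\in C_c^\infty(\R^d)$ is any even function. With $\eps=\sqrt{\theta/N}$ and independent initial states of law $f_0$, consider
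\[
\mathrm dq_j=v_j\ud t,\qquad
\mathrm dv_j=-\frac1N\sum_{i=1}^N\nabla\mathcal W(q_j-q_i)\ud t-\eps\,\langle\nabla\sigma_1(q_j-\cdot),\mathrm dB_t\rangle .
\]
This is the usual Hamiltonian mean field system, perturbed by a random force that is common to all the particles and vanishes as $N\to\infty$. Set
\[
Y_t=B_t+\frac1{\sqrt{\theta N}}\sum_{i=1}^N\int_0^t\tilde\sigma(\cdot-q_i(s))\ud s .
\]
Every particle then solves
\begin{equation}\label{flowY}
\mathrm dq=v\ud t,\qquad\mathrm dv=-\eps\langle\nabla\sigma_1(q-\cdot),\mathrm dY_t\rangle .
\end{equation}

\begin{proposition}
Let $\mathscr F_T=\sigma(Y_t,\ t\le T)$, and let $\phi_t$ be the flow of \eqref{flowY}. Then $\phi_t$ preserves volume, and \eqref{main} and \eqref{rearr} hold, with $C_0=\|\tilde\sigma\|^2/(2\theta)$.
\end{proposition}

\pf Under $\mathbb Q$, let $Y$ be a cylindrical Wiener process independent of the $X_j$'s. Equation \eqref{flowY} generates a flow of diffeomorphisms \cite[Chapter 4]{Ku}. The noise acts on $v$ and depends only on $q$. The It\^o and Stratonovich forms therefore coincide, the vector fields are divergence free, and the flow preserves volume.

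Let $Q_t(X)$ be the position component of $\phi_t(X)$, and $u^j_t=(\theta N)^{-1/2}\tilde\sigma(\cdot-Q_t(X_j))$. Then \eqref{ubound} holds with the present value of $C_0$. Define $\PP$ as in the proof of Theorem~\ref{th_chaos}. Under $\PP$, the $\phi_t(X_j)$ solve the interacting system, whose solution is unique. The comparison of $\PP$ with $\PP^j$, and the proofs of Lemma~\ref{lem_lln} and \eqref{rearr}, are unchanged.\QED

\end{document}
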